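\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\infty}
\newcommand{\wha}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
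\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Small solutions to critical homogeneous NLS]
{Decay and modified scattering of small solutions to nonlinear Schr\"odinger equation with critical homogeneous nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the nonlinear Schr\"odinger equation in dimensions $d\le3$ with a homogeneous nonlinearity of the critical order $1+2/d$, which need be neither a polynomial nor gauge invariant. We give a criterion, in terms of the Fourier coefficients of the nonlinearity, for all small solutions to be global and to decay like free waves. It involves two conditions that are absent from the final state problem: the stability of an explicit ordinary differential equation in the plane and, if $d\ge2$, the vanishing of a quadratic expression in the coefficients. Under the criterion, every small solution has a modified scattering state provided the resonant coefficient is real. Apart from the borderline case of the planar equation, the criterion is also necessary if $d=1,3$. The same is true for $d=2$ among nonlinearities for which the quadratic expression vanishes.
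\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the large time behavior of small solutions to the Cauchy problem
\begin{equation}\label{eq:NLS}\tag{NLS}
 i\partial_tu+\Delta u=F(u),\qquad u(0)=u_0,
\end{equation}
where $u$ is a complex-valued function on $[0,\I)\times\R^d$ and $d=1,2,3$. We assume that $F$ is smooth on $\C\setminus\{0\}$ and that $F(\lambda u)=\lambda^pF(u)$ for $u\in\C$ and $\lambda>0$. Unless stated otherwise, $p$ is the critical exponent $1+2/d$. Following Masaki and Miyazaki \cite{MM1}, we write
\[
 F(u)=\sum_{n\in\Z}g_nF_n(u),\qquad F_n=F_{p,n},\qquad F_{q,n}(u)=|u|^{q-n}u^n,
\]
where $g_n$ are the Fourier coefficients of $F(e^{i\theta})$. They are rapidly decreasing.

For $F=g_1F_1$ with $g_1\in\R$, small solutions behave like
\begin{equation}\label{eq:ap}
 u_{\mathrm{ap}}(t,x)=(2it)^{-\frac d2}e^{i\frac{|x|^2}{4t}}\,\wha{u_+}\Big(\frac x{2t}\Big)
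 \exp\Big(-\frac i2g_1\Big|\wha{u_+}\Big(\frac x{2t}\Big)\Big|^{\frac2d}\log t\Big).
\end{equation}
See \cite{Oz,GO} for the final state problem and \cite{HN98,KP} for the Cauchy problem. For general $F$, solutions with the behavior \eqref{eq:ap} are constructed from suitable prescribed $u_+$ in \cite{MM1,MMU} if $g_0=0$ and $g_1\in\R$; see \cite{HNST} for an earlier result. If $g_0\neq0$, Masaki and Miyazaki \cite{MM2} exclude convergence to such profiles at a certain rate, extending \cite{ST}. Blowup and non-scattering for a dominant $g_0$ are treated in \cite{IW,MM2,MS}.

These results leave open which behavior is selected by the Cauchy problem. Without gauge invariance, the known results at the critical order are essentially restricted to polynomials. For cubic polynomials on $\R$, Murphy and Pusateri \cite{MP} prove almost global existence, and Hayashi and Naumkin obtain global results for particular nonlinearities (see \cite{HN02,HN15}). For $\lambda_1u^2+\lambda_2\bar u^2+\lambda_3|u|u$ on $\R^2$, almost global existence is a recent result of Liu \cite{Liu}; the global result of \cite{GMS} needs a derivative in the nonlinearity at low frequencies. General homogeneous nonlinearities are considered by Kawamoto, Masaki and Miyazaki \cite{KMM}, but only in a part of the short range case $p>1+2/d$ and only when $g_n=0$ for all $n\le0$.

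Our aim is to read off the behavior of small solutions at the critical order from $\{g_n\}_n$. It turns out that the conditions $g_0=0$ and $g_1\in\R$ are not sufficient.

\subsection{A criterion for the linear decay}
Fix $s$ with
\[
 d/2<s<1+2/d,\qquad\text{and}\qquad s\le1\ \text{ if }d=1,
\]
and let $\Sigma=\{g\in H^s(\R^d);\ \Jbr x^sg\in L^2\}\subset L^1\cap L^\I$. Here $\Jbr x=(1+|x|^2)^{1/2}$. We write $\norm\cdot_q$ for the $L^q$ norm, $\wha g$ for the unitary Fourier transform, and $U(t)=e^{it\Delta}$. One has $\norm{F(g)}_{H^s}\lesssim\norm g_\I^{p-1}\norm g_{H^s}$ (see \cite{GOV}, or the proof of Lemma \ref{lem:comp}). Hence the usual contraction argument gives, for $u_0\in\Sigma$, a unique maximal solution $u\in C([0,T_{\max});\Sigma)$. If $T_{\max}<\I$ then $\norm{u(t)}_\I$ is unbounded.

\begin{definition}[Linear decay]
Set
\[
 \cN(u_0)=\sup_{t\ge0}\big(\Jbr t^{\frac d2}\norm{u(t)}_\I+\norm{\wha u(t)}_\I\big)
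\]
if $T_{\max}=\I$, and $\cN(u_0)=\I$ otherwise. We say \eqref{eq:NLS} has the linear decay property if $\cN(u_0)\le C\norm{u_0}_\Sigma$ for all sufficiently small $u_0\in\Sigma$.
\end{definition}

We associate two objects with $F$. The first one is the number
\begin{equation}\label{eq:gamma}
 \gamma=\sum_{n\neq0,1}\frac{n-1-p}{2n(n-1)}\big(g_ng_{1-n}+\overline{g_n}\,g_{n-1}\big).
\end{equation}
The second one is the equation
\begin{equation}\label{eq:ODE}
 iZ'(\sigma)=\widetilde F(Z(\sigma)),\qquad \widetilde F=\sum_{n\neq0}c_ng_nF_n,\qquad
 c_n=\begin{cases}n^{-d/2}&n>0,\\ e^{-i\pi d/2}|n|^{-d/2}&n<0,\end{cases}
\end{equation}
for a complex-valued function $Z$. Consider the following conditions.
\begin{itemize}
\item[(A1)] $g_0=0$. If $d\ge2$ then also $\gamma=0$.
\item[(A2)] $\Im g_1\le0$.
\item[(A3)] Every solution to \eqref{eq:ODE} exists for all $\sigma\ge0$ and tends to zero as $\sigma\to\I$.
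\end{itemize}
Note that (A1) holds for every odd $F$. Our main result is as follows.

\begin{theorem}[Criterion]\label{thm:main}
Let $d=1,2,3$.
\begin{itemize}
\item[(i)] If \textup{(A1)}, \textup{(A2)} and \textup{(A3)} hold, then \eqref{eq:NLS} has the linear decay property.
\item[(ii)] Conversely, suppose that \eqref{eq:NLS} has the linear decay property. Then $g_0=0$. If $d=2$, suppose in addition that $\gamma=0$. Then \textup{(A1)} and \textup{(A2)} hold, and every solution to \eqref{eq:ODE} is bounded for $\sigma\ge0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Modified scattering]\label{thm:ms}
Suppose \textup{(A1)}, \textup{(A2)} and \textup{(A3)}, and let $\e=\norm{u_0}_\Sigma>0$ be small. Then, for $t\ge1$,
\begin{equation}\label{eq:log}
 |\wha u(t,0)|+t^{\frac d2}\sup_{|x|\le\sqrt t}|u(t,x)|\lesssim(\e^{-\frac2d}+\log t)^{-\frac d2}.
\end{equation}
If $g_1\in\R$, there exists $u_+\in L^2$ with $\norm{\wha{u_+}}_\I\lesssim\e$ such that
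\[
 \norm{u(t)-u_{\mathrm{ap}}(t)}_2\lesssim\e t^{-\frac d4}\qquad(t\ge1),
\]
and $|\wha{u_+}(\xi)|\lesssim(\e^{-2/d}+|\log|\xi||)^{-d/2}$ for almost every $|\xi|\le1$.
\end{theorem}

\begin{remark}\label{rem:h}
Condition (A3) is explicit. Set $h(\theta)=\sum_{n\ne0}c_ng_ne^{i(n-1)\theta}$. In terms of $Z=re^{i\theta}$, equation \eqref{eq:ODE} reads
\begin{equation}\label{eq:polar}
 r'=r^p\Im h(\theta),\qquad\theta'=-r^{p-1}\Re h(\theta).
\end{equation}
If $\Re h$ has a zero, then (A3) holds if and only if $\Im h<0$ at every zero of $\Re h$. Otherwise, it holds if and only if
\[
 I(h):=\int_0^{2\pi}\frac{\Im h(\theta)}{|\Re h(\theta)|}\,d\theta<0 .
\]
This is classical (cf.\ \cite{Ha}) and is recalled in Lemma \ref{lem:lyap}. Hence the gap between (A3) and the conclusion of (ii) occurs only in the borderline case where $h$ has a zero or $I(h)=0$.
\end{remark}

\begin{remark}
Let $F(u)=\lambda(1+\delta\cos(2\arg u))|u|^{2/d}u$ with $\lambda\in\R\setminus\{0\}$ and $0<\delta<1$. This nonlinearity is odd and conserves the mass. We have $h=\lambda(1+h_1)$ with $h_1=\frac\delta2(3^{-d/2}e^{2i\theta}+e^{-i\pi d/2}e^{-2i\theta})$. Both $\Re h_1$ and $\Im h_1$ are combinations of $\cos2\theta$ and $\sin2\theta$. Hence $I(h)$ has the sign of $-\lambda\int\Re h_1\Im h_1\,d\theta$, which is that of $\lambda\sin(\pi d/2)$. Thus, however small $\delta$ is, the linear decay property holds for $d=1$ exactly in the focusing case $\lambda<0$, and for $d=3$ exactly in the defocusing case $\lambda>0$.
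\end{remark}

\begin{remark}
The number $\gamma$ measures a non-oscillating term created by the interaction of the solution with its own higher harmonics. For instance, $F(u)=|u|^{2/3}u+\delta|u|^{-1/3}u^2$ on $\R^3$ satisfies $g_0=0$ and $g_1=1$, so that it falls within the final state theory of \cite{MMU}. However, $\gamma=-\bar\delta/6$. The proof of Theorem \ref{thm:main} (ii) shows $\cN(\e\varphi)/\e\to\I$ as $\e\to0$ for every nonzero $\varphi\in\Sigma$ if $d=3$ and $\gamma\neq0$. The same holds in each dimension if $g_0\ne0$.
\end{remark}

\begin{remark}
We do not decide the borderline case of Remark \ref{rem:h}, nor the case $d=2$, $g_0=0$, $\gamma\ne0$. The borderline case contains $F=F_1$ and the nonlinearity $|u|^2u+i\lambda u^3$, $0<|\lambda|<\sqrt3$, of \cite{HN15}. The smoothness assumption excludes examples such as $|\Re u|\Re u$, which are admissible in \cite{MM1}. Failure of the linear decay property does not by itself mean blowup.
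\end{remark}

\subsection{Individual solutions}
If (A3) fails, the behavior may depend on the data. We call a nonzero solution $Z$ to \eqref{eq:ODE} \emph{nondegenerate} in the following two cases:
\begin{itemize}
\item[(a)] $\Re h$ has no zero and $I(h)\ne0$;
\item[(b)] at the right end of the existence interval, $\arg Z$ tends to some $\theta_*$ with $\Re h(\theta_*)=0$, $\Re h'(\theta_*)>0$ and $\Im h(\theta_*)\neq0$.
\end{itemize}
Such a solution either tends to zero or blows up in finite time. If $\Re h$ has zeros, all of them simple, and $h$ has none, then (b) holds unless $Z(0)$ lies on one of finitely many rays.

\begin{theorem}[Dichotomy]\label{thm:ind}
Suppose \textup{(A1)} and \textup{(A2)}. Let $\varphi\in\Sigma$, and suppose that the solution to \eqref{eq:ODE} with $Z(0)=(2i)^{-d/2}\wha\varphi(0)$ is nondegenerate.
\begin{itemize}
\item[(i)] If $Z$ tends to zero, then $\cN(\e\varphi)\lesssim\e$ for small $\e>0$, and the conclusions of Theorem \ref{thm:ms} hold for $u_0=\e\varphi$. The constants depend on $\varphi$.
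\item[(ii)] If $Z$ blows up, then $\liminf_{\e\to0}\cN(\e\varphi)>0$.
\end{itemize}
\end{theorem}

For example, let $F=\lambda F_n$ with $\lambda\in\C\setminus\{0\}$, and let $\wha\varphi(0)$ lie outside finitely many rays. Since $\Re h'=-(n-1)\Im h$, case (i) occurs if $n\ge2$, and case (ii) occurs if $n\le-1$.

\subsection{The short range case}
The same method applies above the critical order. We define $g_n$ and $\gamma$ by the same formulas.

\begin{theorem}[Scattering]\label{thm:sr}
Let $p>1+2/d$ and $g_0=0$. If $d=3$, suppose that $p>11/6$ or $\gamma=0$. Then \eqref{eq:NLS} has the linear decay property, and $U(-t)u(t)$ converges in $H^s$ as $t\to\I$ for every small $u_0\in\Sigma$.
\end{theorem}

This allows the negative modes excluded in \cite{KMM}, and for $d=1,3$ it reaches smaller exponents. The result of \cite{KMM}, on the other hand, needs less regularity and gives convergence in a weighted space.

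In Section 2 we describe the method and state two key propositions. They are proved in Section 3. Theorems \ref{thm:main} and \ref{thm:ms} are deduced in Section 4, Theorem \ref{thm:ind} in Section 5, and Theorem \ref{thm:sr} in Section 6.

\section{Outline of the proof of Theorem \ref{thm:main}}

Up to Proposition \ref{prop:red} we allow any $p\ge1+2/d$, and we assume $g_0=0$. Let $\mu=\frac d2-\frac1{p-1}$, which vanishes at the critical order. For $t\ge1$, set
\[
 \tau=\log t,\qquad z=\frac x{2\sqrt t},\qquad e_m(z)=e^{im|z|^2},\qquad u(t,x)=t^{-\frac1{p-1}}e_1(z)W(\tau,z).
\]
Then $W$ is continuous with values in $\Sigma$, and
\begin{equation}\label{eq:W}
 \cL W=e_{-1}F(e_1W),\qquad \cL=iD+\tfrac14\Delta+i\mu,\qquad D=\partial_\tau+\tfrac12z\cdot\nabla .
\end{equation}
Let $S=e^{i\Delta/4}$, that is, $Sg(z)=(\pi i)^{-d/2}\int e^{i|z-z'|^2}g(z')dz'$. Direct computations give $S\cL=i(D+\mu)S$ and, for $n\neq0$,
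\begin{align}
 e^{\mu\tau}SW(\tau,z)&=(2i)^{-\frac d2}e_1(z)\,\wha u(t,z/\sqrt t),\label{eq:SW}\\
 S(e_{n-1}g)(z)&=c_ne^{i(1-\frac1n)|z|^2}\big(e^{i\frac{\Delta}{4n}}g\big)(z/n),\label{eq:Sn}\\
 \cL(e_{n-1}Q)&=e_{n-1}\big(-n(n-1)|z|^2Q+\cM_nQ\big),\label{eq:osc}
\end{align}
where $\cM_n=i(n-1)(z\cdot\nabla+\frac d2)+\cL$.

In the gauge invariant case, one combines an estimate of $s$ derivatives of $W$ with an ordinary differential equation for its amplitude \cite{HN98}. Here derivatives fall on the factors $e_{n-1}$ and produce unbounded weights. By \eqref{eq:osc}, the terms with $n\ne0,1$ can be removed for $|z|\ge1$ by a normal form transformation in the sense of Shatah \cite{Sha}. A first order transformation of this kind, based on resolvents, is used in \cite{KMM}. As we need $s>d/2$, we have to go to the second order, although $F$ is not twice differentiable at the origin when $d\ge2$. We do so by smoothing the amplitudes at the scale of the local wavelength $1/|z|$.

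Fix a smooth radial function $0\le\chi_1\le1$ which equals one for $|z|\le1$ and vanishes for $|z|\ge2$. Set
\[
 \kappa=\frac{1-\chi_1}{|z|^2},\qquad K=\sum_{n\neq0,1}k_nF_n,\qquad k_n=-\frac{g_n}{n(n-1)},
\]
and define a new unknown $V$ implicitly by
\begin{equation}\label{eq:V}
 e_1W=e_1V+\kappa K(e_1V),\qquad\text{that is,}\qquad W=V+\sum_{n\neq0,1}k_ne_{n-1}\kappa F_n(V).
\end{equation}
Inserting this into $F$ produces $\kappa$ times the function
\[
 \partial_vF(v)K(v)+\partial_{\bar v}F(v)\overline{K(v)}=\sum_{n\in\Z}\gamma_nF_{2p-1,n}(v)
\]
at $v=e_1V$. The $\gamma_n$ are rapidly decreasing. Since $\partial_vF_j=\frac{p+j}2F_{p-1,j-1}$ and $\partial_{\bar v}F_j=\frac{p-j}2F_{p-1,j+1}$, the coefficient $\gamma_0$ is the number $\gamma$ of \eqref{eq:gamma}.

We use the Besov seminorm and norm
\[
 [g]=\sup_{y\ne0}|y|^{-s}\norm{g(\cdot+y)+g(\cdot-y)-2g}_2,\qquad\norm g_\cB=\norm g_2+[g].
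\]
Both are invariant under $S$, and $\norm g_\I\lesssim\norm g_\cB$. With $\omega=\frac14(s-\frac d2)>0$ we have
\begin{equation}\label{eq:dil}
 [g(e^{\tau/2}\cdot)]=e^{2\omega\tau}[g].
\end{equation}
Let $\Gamma=0$ if (A1) holds, and otherwise
\[
 \Gamma(\tau)=\sup_{R\ge1}R^s\norm{\kappa|V(\tau)|^{2p-1}}_{L^2(|z|\ge R)}.
\]
In this section and the next, constants depend only on $d$, $s$ and $F$.

\begin{proposition}[Normal form]\label{prop:nf}
There exists $\eta_0>0$ with the following property. Suppose $\norm{W(\tau)}_\I\le\eta_0$ on an interval. Then \eqref{eq:V} has a unique solution with $|V|\le2|W|$. It satisfies $|W|\le2|V|$ and $\norm V_\cB\lesssim\norm W_\Sigma$. Moreover, there is a continuous function $V^\flat(\tau,z)$ such that
\begin{equation}\label{eq:nf}
 \cL V^\flat=g_1F_1(V)+\cE
\end{equation}
in the sense of distributions, and
\begin{equation}\label{eq:nfest}
\begin{gathered}
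 \norm{W-V}_{L^2\cap L^\I}+\norm{S(W-V)}_\I+\norm{V^\flat-V}_\cB+[F_1(V)]\lesssim\fm,\\
 \norm\cE_\cB\lesssim\fm+\Gamma .
\end{gathered}
\end{equation}
These estimates hold for each $\tau$ and each $\eta\in[\norm{W(\tau)}_\I,\eta_0]$, with
\[
 \fm=|V(\tau,0)|^p+\eta^{p-1}[V(\tau)].
\]
\end{proposition}

It is essential that $\fm$ contains $|V(\tau,0)|^p$ rather than $\eta^p$: the regularity of $V$ is driven only by its value at the origin. Set $\Phi=SV^\flat$ and $f(\tau,\xi)=e^{\mu\tau}\Phi(\tau,e^{\tau/2}\xi)$. Both $V^\flat$ and $\cL V^\flat$ are bounded in $\cB$ locally in $\tau$. Hence
\begin{equation}\label{eq:duh}
 f(\tau,\xi)=f(0,\xi)-i\int_0^\tau e^{\mu\sigma}(S\cL V^\flat)(\sigma,e^{\sigma/2}\xi)\,d\sigma .
\end{equation}

Now let $p=1+2/d$ and $\e=\norm{u_0}_\Sigma$. Set
\begin{gather*}
 N(\tau)=\norm{W(\tau)}_\I+\norm{SW(\tau)}_\I,\qquad\zeta(\tau)=SW(\tau,0)=(2i)^{-\frac d2}\wha u(t,0),\\
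 \beta(\tau)=\e e^{-\omega\tau}+\int_0^\tau e^{-\omega(\tau-\sigma)}\big(|\zeta(\sigma)|^p+\Gamma(\sigma)\big)d\sigma .
\end{gather*}
The function $N$ is continuous and $\zeta$ is of class $C^1$. For small $\e$, the local theory and \eqref{eq:SW} give $\sup N\le\cN(u_0)\lesssim\e+\sup N$. Let $\cI=0$ if (A1) holds, and $\cI=\gamma(\pi i)^{-d/2}\int\kappa|V|^{2p-1}dz$ otherwise.

\begin{proposition}[Reduced system]\label{prop:red}
If $\eta_0$ is small enough, $\e\le\eta\le\eta_0$, and $N\le\eta$ on $[0,\tau_1]$, then on this interval
\begin{gather}
 [V]+|V(\tau,0)-\zeta|+\norm{W-\Phi}_{L^2\cap L^\I}+\norm{SW-\Phi}_\I\lesssim\beta+|\zeta|^p,\label{eq:r1}\\
 |i\zeta'-\widetilde F(\zeta)-\cI|\lesssim\eta^{p-1}(\beta+|\zeta|^p).\label{eq:r2}
\end{gather}
If \textup{(A1)} holds, then also $\norm f_\I\lesssim\eta$ and
\begin{equation}\label{eq:r3}
 i\partial_\tau f=g_1|f|^{p-1}f+E,\qquad\norm E_\I+e^{\frac d4\tau}\norm E_2\lesssim\eta^{p-1}\beta+|\zeta|^p.
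\end{equation}
\end{proposition}

That the zero frequency has its own dynamics in $\log t$ is known for cubic polynomials from the work of Hayashi and Naumkin \cite{HN02,HN15}. Under (A3), the estimate \eqref{eq:r2} makes $|\zeta|^p$, and hence $\beta$, integrable in $\tau$. Then \eqref{eq:r3} bounds the solution.

\section{Proof of the key propositions}

\subsection{Properties of the function spaces}
We use two more norms,
\[
 \norm g_X=|g(0)|+[g],\qquad\norm g_Y=\norm g_\cB+\sup_{R\ge1}R^s\norm g_{L^2(|z|\ge R)} .
\]
Note that $\norm g_X\lesssim\norm g_\cB$ and $\norm g_1\lesssim\norm g_Y\lesssim\norm g_\Sigma$. Recall that $[g]$ is comparable to $\sup_{\Lambda>0}\Lambda^s\norm{\wha g}_{L^2(|\xi|\ge\Lambda)}$. As $s<2$ and $0<s-d/2<1$, a dyadic decomposition and Bernstein's inequality give the following for $g\in\cB$:
\begin{gather}
 \norm{m(-i\nabla/\Lambda)g}_2\lesssim\Lambda^{-s}[g]\quad\text{if }|m(\xi)|\lesssim\min(1,|\xi|^2),\label{eq:b1}\\
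 \norm{(e^{i\sigma\Delta}-1)g}_{L^2\cap L^\I}\lesssim[g]\quad\text{if }|\sigma|\le1,\label{eq:b2}\\
 |g(z)-g(0)|\lesssim|z|^{s-\frac d2}[g],\qquad\norm g_{L^2(|z|\le R)}\lesssim R^s\norm g_X\quad(R\ge1).\label{eq:b3}
\end{gather}
Let $P_\Lambda=\chi_1(-16i\nabla/\Lambda)$, whose symbol is supported in $|\xi|\le\Lambda/8$. For $R=2,4,8,\dots$, let $\chi_R(z)=\chi_1(z/R)-\chi_1(2z/R)$. Then $\sum_{R\ge1}\chi_R=1$, and $\chi_R$ is supported in $\Omega_R$, where
\[
 \Omega_1=\{|z|\le2\},\qquad\Omega_R=\{R/2\le|z|\le2R\}\subset\Omega_R'=\{R/4\le|z|\le4R\}.
\]
By scaling,
\begin{equation}\label{eq:interp}
 \norm{\nabla g}_{L^2(\Omega_R)}\lesssim R^{-1}\norm g_{L^2(\Omega_R)}+R\norm{\nabla^2g}_{L^2(\Omega_R)}.
\end{equation}
We say $\alpha(z)$ has order $-k$ if $|\nabla^j\alpha|\lesssim\Jbr z^{-k-j}$ for $j\le2$.

\begin{lemma}\label{lem:comp}
Let $q\ge p$ and $g\in\cB$ with $\norm g_\I\le\eta$. Suppose that $H(0)=0$ and $|\nabla^jH(v)|\le|v|^{q-j}$ for $j\le2$ and $0<|v|\le\eta$. Then $[H(g)]\lesssim_q\eta^{q-1}[g]$.
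\end{lemma}

\begin{proof}
Let $\varrho=\min(p,2)>s$. On the disc $|v|\le\eta$ we have $|\nabla H(v)-\nabla H(w)|\lesssim\eta^{q-\varrho}|v-w|^{\varrho-1}$. Let $\delta_y$ and $\delta_y^2$ denote the first and the symmetric second difference. Taylor's formula gives
\[
 |\delta_y^2H(g)|\lesssim\eta^{q-1}|\delta_y^2g|+\eta^{q-\varrho}\big(|\delta_yg|^\varrho+|\delta_{-y}g|^\varrho\big).
\]
The Littlewood--Paley piece $g_\Lambda$ of $g$ satisfies $\norm{g_\Lambda}_{2\varrho}^\varrho\lesssim\eta^{\varrho-1}\norm{g_\Lambda}_2\lesssim\eta^{\varrho-1}\Lambda^{-s}[g]$. Since $0<s/\varrho<1$,
\[
 \norm{\delta_yg}_{2\varrho}\lesssim\sum_\Lambda\min(1,\Lambda|y|)\norm{g_\Lambda}_{2\varrho}\lesssim\big(\eta^{\varrho-1}|y|^s[g]\big)^{1/\varrho}.
\]
This proves the lemma. Integrating the squares against $|y|^{-d-2s}dy$ instead of taking the supremum gives the same bound in $\dot H^s$.
\end{proof}

\begin{lemma}\label{lem:Y}
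In the following, $R$ runs over any set of dyadic numbers $R\ge1$.
\begin{itemize}
\item[(i)] $\norm{e_mg}_Y\lesssim\Jbr m^2\norm g_Y$, and $\norm{\alpha g}_Y\lesssim\norm g_Y$ if $\alpha$ has order $0$.
\item[(ii)] If $E_R$ is supported in $\Omega_R$, $\norm{E_R}_2\le R^{-s}$ and $\norm{\nabla^2E_R}_2\le R^{2-s}$, then $\norm{\sum_RE_R}_Y\lesssim1$.
\item[(iii)] If $[g]\le1$, $\norm{g-G_R}_{L^2(\Omega_R)}\le R^{-s}$ and $\norm{\nabla^2G_R}_{L^2(\Omega_R)}\le R^{2-s}$, then \linebreak $\norm{\sum_R\chi_R(g-G_R)}_Y\lesssim1$.
\item[(iv)] Let $\alpha$ have order $-k$. If $k=2$, then $\norm{\alpha g}_\cB\lesssim\norm g_X$. If $k\ge2s$, then $\norm{\alpha g}_Y\lesssim\norm g_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\norm g_*=\norm{\nabla^2g}_2+\norm{\Jbr z^2g}_2$. This norm controls $\norm{\Jbr z\nabla g}_2$ by integration by parts. We claim
\begin{equation}\label{eq:K}
 \norm g_Y\sim\sup_{\Lambda\ge1}\ \inf_{g=g'+g''}\big(\Lambda^s\norm{g'}_2+\Lambda^{s-2}\norm{g''}_*\big).
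\end{equation}
The bound $\lesssim$ follows by taking $\Lambda=1$, $\Lambda=1/|y|$ and $\Lambda=R$ in the definition of $\norm g_Y$. For the converse, take $g''=\chi_1(z/\Lambda)P_\Lambda g$. By \eqref{eq:b1}, $\norm{g-g''}_2\lesssim\Lambda^{-s}\norm g_Y$. Further, $\norm{\nabla^2g''}_2\lesssim\Lambda^{2-s}[g]+\norm g_2$, and $\norm{\Jbr z^2g''}_2\lesssim\norm{\Jbr z^2g}_{L^2(|z|\le2\Lambda)}+\Lambda^{2-s}[g]\lesssim\Lambda^{2-s}\norm g_Y$.

Now (i) follows from the corresponding bounds for $\norm\cdot_2$ and $\norm\cdot_*$. For (ii), take $g''=\sum_{R\le\Lambda}E_R$. For (iii), take $g''=\sum_{R\le\Lambda}\chi_R(P_\Lambda g-G_R)$. The rest of the sum is $O(\Lambda^{-s})$ in $L^2$. For $R\le\Lambda$, \eqref{eq:b1} and \eqref{eq:interp} give
\[
 \norm{\chi_R(P_\Lambda g-G_R)}_*\lesssim R^{2-s}+\norm{\nabla^2P_\Lambda g}_{L^2(\Omega_R)}.
\]
Since the sets $\Omega_R$ have bounded overlap, we may sum the squares and get $\norm{g''}_*\lesssim\Lambda^{2-s}$.

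For (iv), let $\norm g_X=1$. By (i) and (iii), it suffices to treat $\sum_{R\ge1}E_R$ with $E_R=\alpha\chi_RP_Rg$. By \eqref{eq:b1}, \eqref{eq:b3} and \eqref{eq:interp}, $\norm{E_R}_2\lesssim R^{s-k}$ and $\norm{\nabla^2E_R}_2\lesssim R^{2-s-k}$. If $k=2$, the sum converges in $H^2\subset\cB$. If $k\ge2s$, we apply (ii).
\end{proof}

The next lemma says that a low frequency cutoff removes the harmonics.

\begin{lemma}\label{lem:filter}
Let $\psi\in C_0^\I(\R^d)$ be supported in $|\xi|\le1/8$. For $m\in\Z\setminus\{0\}$ and $R\ge2$,
\[
 \norm{\psi(-i\nabla/R)(e_mg)}_{L^2(\Omega_R')}\lesssim_\psi m^2R^{-s}\norm g_X .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:b1} we may replace $g$ with $P_Rg$. Let $\psi_R$ be the convolution kernel of $\psi(-i\nabla/R)$. We have to estimate
\[
 \int e^{-2imz\cdot y}e^{im|y|^2}\psi_R(y)P_Rg(z-y)\,dy,\qquad z\in\Omega_R'.
\]
Write $e^{im|y|^2}=1+im|y|^2+O(m^2|y|^4)$. The first two terms contribute zero. Indeed, the Fourier transform of $y\mapsto(1+im|y|^2)\psi_R(y)P_Rg(z-y)$ is supported in $|\xi|\le R/4$, whereas $2|m||z|\ge R/2$. By \eqref{eq:b3}, the remainder contributes $O(m^2R^{s-\frac d2-4}\norm g_X)$. Its norm in $L^2(\Omega_R')$ is $O(m^2R^{s-4}\norm g_X)$, and $s-4\le-s$.
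\end{proof}

\subsection{Proof of Proposition \ref{prop:nf}}
Constants which depend on $n$ grow at most polynomially in $n$. They are always multiplied by rapidly decreasing coefficients, so all sums over $n$ converge.

\subsubsection*{Step 1. Expansion of the nonlinearity}
For small $\eta_0$, the map $v\mapsto e_1W-\kappa K(v)$ is a contraction of the disc $|v|\le2|W|$ at each point. This defines $V$, which is continuous, and $|W|\le2|V|$. By Lemmas \ref{lem:comp} and \ref{lem:Y} (i), $\norm{\kappa K(v)}_Y\lesssim\eta_0^{p-1}\norm v_Y$ if $\norm v_\I\le2\eta_0$. Hence the iterates are bounded in $Y$ by $2\norm{e_1W}_Y$, and Fatou's lemma gives $\norm V_Y\lesssim\norm W_\Sigma$.

Lemma \ref{lem:comp} yields
\begin{equation}\label{eq:FX}
 \norm{F_{q,n}(V)}_X\lesssim\eta^{q-p}\fm\qquad(q\ge p).
\end{equation}
By Lemma \ref{lem:Y} (iv), $\norm{\kappa F_{q,n}(V)}_\cB$ obeys the same bound. The estimates for $W-V$ and $S(W-V)$ in \eqref{eq:nfest} now follow from \eqref{eq:V} and \eqref{eq:Sn}.

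For $|a|\le2$ and $|v|\le2\eta_0$ we have $|aK(v)|\le|v|/2$. Taylor's formula therefore gives
\[
 F(v+aK(v))=F(v)+a\sum_n\gamma_nF_{2p-1,n}(v)+a^2H(a,v),
\]
where $H$ is smooth for $v\neq0$ and $|\partial_a^l\nabla_v^jH|\lesssim_{l,j}|v|^{3p-2-j}$. Multiply $H$ by a cutoff in $a$ which equals one on $[0,1]$, and expand $H(a,e^{i\theta}v)$ in a Fourier series in $(a,\theta)$. For $a\in[0,1]$ we get $H(a,e^{i\theta}v)=\sum_{l,n}e^{ila+in\theta}H_{l,n}(v)$. Each $H_{l,n}$ satisfies the assumption of Lemma \ref{lem:comp} with $q=3p-2$, up to a factor rapidly decreasing in $(l,n)$. The function $\kappa^2e^{il\kappa}$ has order $-4$, with a constant $O(\Jbr l^2)$. Hence Lemma \ref{lem:Y} (i) and (iv) give
\begin{equation}\label{eq:exp}
 \cL W=\sum_ne_{n-1}\big(g_nF_n(V)+\gamma_n\kappa F_{2p-1,n}(V)\big)+\cE_0,\qquad\norm{\cE_0}_Y\lesssim\eta^{p-1}\fm .
\end{equation}

\subsubsection*{Step 2. Smooth amplitudes}
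Fix a dyadic $R\ge2$ and let $W_R=P_RW$. By \eqref{eq:W}, it is a $C^1$ function of $(\tau,z)$, and $\norm{W_R}_\I\lesssim\eta$. We claim
\begin{gather}
 \norm{W_R-V}_{L^2(\Omega_R')}\lesssim R^{-s}([V]+\fm),\label{eq:WR1}\\
 \norm{iDW_R-g_1F_1(W_R)+i\mu W_R}_{L^2(\Omega_R')}\lesssim R^{2-s}([V]+\fm).\label{eq:WR2}
\end{gather}
For \eqref{eq:WR1}, write $W_R-V=(P_R-1)V+P_R(W-V)$. Apply \eqref{eq:b1} to the first term, and \eqref{eq:V} and Lemma \ref{lem:filter} to the second. For \eqref{eq:WR2}, write
\[
 iDW_R+i\mu W_R=P_R\cL W+\big(-\tfrac14\Delta P_R+\tfrac i2[z\cdot\nabla,P_R]\big)W.
\]
The operators $R^{-2}\Delta P_R$ and $[z\cdot\nabla,P_R]$ have the form $\psi(-i\nabla/R)$, with $\psi$ as in Lemma \ref{lem:filter} and $\psi(\xi)=O(|\xi|^2)$. So the last term is acceptable by the argument for \eqref{eq:WR1}. In $P_R\cL W$ we use \eqref{eq:exp}. The terms containing $\kappa$, and $\cE_0$, are $O(\fm)$ in $L^2$. The terms $P_R(e_{n-1}F_n(V))$ with $n\neq1$ are $O(R^{-s}\fm)$ in $L^2(\Omega_R')$ by Lemma \ref{lem:filter}. So is $P_RF_1(V)-F_1(W_R)$, by \eqref{eq:b1} and \eqref{eq:WR1}. Here and below we use $\eta^{p-1}([V]+\fm)\lesssim\fm$. This proves the claim.

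Take an even $\rho\in C_0^\I(\{|z|<1\})$ with $\int\rho=1$, and set $\rho_R=R^d\rho(R\,\cdot)$. For $q\ge p$ and fixed $n$, define
\[
 G_q=G_{q,n,R}=\rho_R*F_{q,n}(W_R).
\]
We write $E=O_R(k)$ if
\[
 \norm{\nabla^jE}_{L^2(\Omega_R)}\lesssim_jR^{k+j-s}\fm\qquad\text{for all }j\ge0 .
\]
A derivative thus raises $k$ by at most one. Further, $\rho_R*g=O_R(k)$ whenever $\norm g_{L^2(\Omega_R')}\lesssim R^{k-s}\fm$, and the same holds for any other smooth kernel with the same support. We claim
\begin{gather}
 \norm{G_q-F_{q,n}(V)}_{L^2(\Omega_R)}\lesssim R^{-s}\fm,\label{eq:G0}\\
 G_q=O_R(4),\qquad\nabla G_q=O_R(3),\qquad\nabla^2G_q=O_R(2),\label{eq:G1}\\
 DG_q=(q\Im g_1-in\Re g_1)G_{q+p-1}-q\mu G_q+O_R(2).\label{eq:G2}
\end{gather}
Indeed, $G_q=\rho_R*F_{q,n}(V)+O_R(0)$ by \eqref{eq:WR1}. Together with \eqref{eq:b1} and \eqref{eq:FX}, this gives \eqref{eq:G0} and the bound for $\nabla^2G_q$. By \eqref{eq:b3}, $\norm{G_q}_{L^2(\Omega_R)}\lesssim R^s\fm\le R^{4-s}\fm$. The bound for $\nabla G_q$ follows from \eqref{eq:interp}.

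Next, $[z\cdot\nabla,\rho_R*\,]$ is the convolution with the rescaling of $\nabla\cdot(z\rho)$. This function is even and has mean zero. Hence the commutator maps $F_{q,n}(W_R)$ to $O_R(0)$, by \eqref{eq:b1} and \eqref{eq:WR1}. Finally, the chain rule and \eqref{eq:WR2} show that
\[
 DF_{q,n}(W_R)-(q\Im g_1-in\Re g_1)F_{q+p-1,n}(W_R)+q\mu F_{q,n}(W_R)
\]
is $O(R^{2-s}\fm)$ in $L^2(\Omega_R')$. This proves \eqref{eq:G2}.

\subsubsection*{Step 3. The corrector}
Let $n\neq0,1$ and $\nu_n=-(n(n-1)|z|^2)^{-1}$. By \eqref{eq:osc}, for $A$ supported in $\Omega_R$,
\begin{equation}\label{eq:inv}
 \cL(e_{n-1}\nu_nA)=e_{n-1}\big(A+\cM_n(\nu_nA)\big).
\end{equation}
We call $A$ \emph{admissible} if it is a finite sum of terms $\alpha G_q$ and $R\alpha\,\partial_jG_q$, where $\alpha=\alpha(z)$ is smooth, is supported in $\Omega_R$, and satisfies $|\nabla^l\alpha|\lesssim_lR^{-2-l}$ for all $l$. By \eqref{eq:G1}, \eqref{eq:G2} and $D\partial_j=\partial_jD-\frac12\partial_j$, an admissible $A$ satisfies
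\[
 A=O_R(2),\qquad\nabla A=O_R(1),\qquad DA=O_R(2).
\]
Consequently,
\begin{equation}\label{eq:adm}
 \nu_nA=O_R(0),\qquad\cM_n(\nu_nA)=O_R(0).
\end{equation}
Let $A_1=g_n\chi_RG_p$. By \eqref{eq:G1} we have $\Delta(\nu_nA_1)=O_R(0)$. Using \eqref{eq:G2} for the derivative $D$, we obtain $\cM_n(\nu_nA_1)=A'+O_R(0)$ with an admissible $A'$. Set
\[
 A_2=\gamma_n|z|^{-2}\chi_RG_{2p-1}-A',
\]
which is admissible. By \eqref{eq:inv} and \eqref{eq:adm},
\begin{align*}
 \nu_n(A_1+A_2)&=k_n|z|^{-2}\chi_RG_p+O_R(0),\\
 \cL\big(e_{n-1}\nu_n(A_1+A_2)\big)&=e_{n-1}\big(g_n\chi_RG_p+\gamma_n|z|^{-2}\chi_RG_{2p-1}+O_R(0)\big).
\end{align*}
The errors are supported in $\Omega_R$ and carry a factor $|g_n|+|\gamma_n|$. Define
\[
 V^\flat=W-\sum_{n\neq0,1}\sum_{R\ge2}e_{n-1}\nu_n(A_1+A_2),
\]
where the sum over $R$ is locally finite.

By Lemma \ref{lem:Y} (ii), the errors $O_R(0)$ add up to $O(\fm)$ in $Y$. By Lemma \ref{lem:Y} (iii), \eqref{eq:G0} and \eqref{eq:G1}, the sum $\sum_{R\ge2}\chi_RG_q$ equals $(1-\chi_1)F_{q,n}(V)$ up to $O(\fm)$ in $Y$. Further, $\norm{\chi_1F_n(V)}_Y\lesssim\fm$ by Lemma \ref{lem:Y} (iv). By Lemma \ref{lem:Y} (i), these bounds survive multiplication by $e_{n-1}$, and by $|z|^{-2}$ for functions supported in $|z|\ge1$. Comparing with \eqref{eq:V} and \eqref{eq:exp}, we conclude that $\norm{V^\flat-V}_Y\lesssim\fm$ and
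\[
 \cL V^\flat=g_1F_1(V)+\gamma_1\kappa F_{2p-1,1}(V)+\gamma e_{-1}\kappa|V|^{2p-1}+\cE_1,\qquad\norm{\cE_1}_Y\lesssim\fm .
\]
The second term on the right is $O(\fm)$ in $\cB$. The third one is bounded in $\cB$ by $C|\gamma|\norm{\kappa|V|^{2p-1}}_Y$. If $d=1$, then $2s\le2$, and Lemma \ref{lem:Y} (iv) gives
\begin{equation}\label{eq:d1}
 \norm{\kappa|V|^{2p-1}}_Y\lesssim\eta^{p-1}\fm .
\end{equation}
If $d\ge2$ and $\gamma\neq0$, this norm is $O(\fm+\Gamma)$ by the definition of $\Gamma$. The proof is complete.\qed

We record a bound for $\Gamma$. Since $\norm{\kappa V}_{L^2(|z|\ge R)}\lesssim R^{-2}\min(\eta R^{d/2},\norm V_2)$, we have for $d=2,3$
\begin{equation}\label{eq:Gam}
 \Gamma\lesssim\eta^{2p-1}e^{\frac12(s+\frac d2-2)\tau}\qquad\text{if}\quad\norm V_2\lesssim\eta e^{\frac d4\tau}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:red}}
Let $V_0=V(\tau,0)=W(\tau,0)$, so that $|V_0|\le\eta$. By \eqref{eq:b2} and \eqref{eq:nfest},
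\begin{equation}\label{eq:close}
 |V_0-\zeta|+\norm{V-\Phi}_{L^2\cap L^\I}+\norm{W-\Phi}_{L^2\cap L^\I}+\norm{SW-\Phi}_\I\lesssim[V]+\fm .
\end{equation}
As $\fm\le\eta^{p-1}(|V_0|+[V])$, it follows that $|V_0|\lesssim|\zeta|+[V]$. Distinguishing the cases $|\zeta|\ge[V]$ and $|\zeta|<[V]$, we get $\fm\lesssim|\zeta|^p+\eta^{p-1}[V]$. Since $[V]\le[\Phi]+C\fm$, we obtain for small $\eta_0$
\[
 [V]\lesssim[\Phi]+|\zeta|^p,\qquad\fm\lesssim|\zeta|^p+\eta^{p-1}[\Phi].
\]
The local theory gives $\norm{\Phi(0)}_\cB\lesssim\e$. By \eqref{eq:dil}, \eqref{eq:nfest} and \eqref{eq:duh},
\[
 [\Phi(\tau)]\lesssim\e e^{-2\omega\tau}+\int_0^\tau e^{-2\omega(\tau-\sigma)}\big(|\zeta|^p+\Gamma+\eta^{p-1}[\Phi]\big)d\sigma .
\]
The function $[\Phi]$ is locally bounded. Gronwall's inequality gives $[\Phi]\lesssim\beta$ if $\eta_0$ is small. Together with \eqref{eq:close}, this proves \eqref{eq:r1} and $\fm\lesssim|\zeta|^p+\eta^{p-1}\beta$.

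Next, $i\zeta'=(S\cL W)(\tau,0)$, and we insert \eqref{eq:exp}. By \eqref{eq:Sn} and \eqref{eq:b2}, we have $S(e_{n-1}g)(0)=c_ng(0)+O([g])$ for $n\ne0$. The terms $g_nF_n(V)$ therefore contribute $\widetilde F(V_0)+O(\eta^{p-1}[V])$. The terms $\gamma_n\kappa F_{2p-1,n}(V)$ with $n\neq0$ contribute $O(\eta^{p-1}\fm)$. So does $\cE_0$, because $Y\subset L^1$. The term with $n=0$ contributes $\gamma(\pi i)^{-d/2}\int\kappa|V|^{2p-1}dz$. This is $\cI$ if $d\ge2$, and it is $O(\eta^{p-1}\fm)$ if $d=1$, by \eqref{eq:d1}. Since $|\widetilde F(V_0)-\widetilde F(\zeta)|\lesssim\eta^{p-1}|V_0-\zeta|$, we obtain \eqref{eq:r2}.

Finally, suppose (A1). Then $\beta\lesssim\eta$, and so $\norm\Phi_\I\lesssim\eta$. We have
\[
 S\cL V^\flat-g_1F_1(\Phi)=S\cE+g_1(S-1)F_1(V)+g_1\big(F_1(V)-F_1(\Phi)\big).
\]
The right hand side is $O(\fm)$ in $L^2\cap L^\I$, by \eqref{eq:nfest}, \eqref{eq:b2} and \eqref{eq:close}. The change of variable $z=e^{\tau/2}\xi$ gives \eqref{eq:r3}.\qed

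\section{Proof of Theorems \ref{thm:main} and \ref{thm:ms}}

\subsection{Sufficiency and asymptotic behavior}
Set $a_\e(\tau)=(\e^{1-p}+\tau)^{-1/(p-1)}$. We first show that the decay of $\zeta$ implies everything else.

\begin{lemma}\label{lem:close}
Suppose \textup{(A1)} and \textup{(A2)}. Let $\eta\in(0,\eta_0]$ and $C_*\ge1$, and let $\e$ be small depending on these numbers. Suppose that $|\zeta|\le C_*a_\e$ on every interval $[0,\tau_1]$ on which $N\le\eta$. Then $\cN(u_0)\lesssim\e$ and the conclusions of Theorem \ref{thm:ms} hold, with constants depending on $C_*$.
\end{lemma}

\begin{proof}
Let $N\le\eta$ on $[0,\tau_1]$. Since $a_\e(\sigma)\le(1+\tau-\sigma)^{1/(p-1)}a_\e(\tau)$ for $\sigma\le\tau$, the function $b=\beta+|\zeta|^p$ satisfies $b\lesssim\e e^{-\omega\tau}+a_\e^p$. Hence
\begin{equation}\label{eq:int}
 b(\tau)+\int_\tau^{\tau_1}b\,d\sigma\lesssim a_\e(\tau)\le\e .
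\end{equation}
By (A2) and \eqref{eq:r3}, $\partial_\tau|f|\le|E|$. Therefore $\norm f_\I\lesssim\e$, and \eqref{eq:r1} gives $N\lesssim\e$ on $[0,\tau_1]$. For small $\e$, a continuity argument shows that the solution is global and $\cN(u_0)\lesssim\e$. By \eqref{eq:b3} and \eqref{eq:r1}, we have $|W|+|\Phi|\lesssim a_\e$ for $|z|\le1$. This proves \eqref{eq:log}.

Let $g_1\in\R$. Then $|\partial_\tau|f||\le|E|$, and $\norm E_2\lesssim\e e^{-d\tau/4}$. Thus $|f|$ has a limit $f_*$ with $\norm{|f|-f_*}_2\lesssim\e e^{-d\tau/4}$ and $\norm{f_*}_\I\lesssim\e$. Further,
\[
 \big|\partial_\tau\big(e^{ig_1f_*^{p-1}\tau}f\big)\big|\le|g_1|\,\big||f|^{p-1}-f_*^{p-1}\big|\,|f|+|E|\lesssim\big||f|-f_*\big|+|E|.
\]
Hence $e^{ig_1f_*^{p-1}\tau}f$ converges in $L^2$, at the rate $\e e^{-d\tau/4}$, to a function $f_\I$ with $|f_\I|=f_*$. By \eqref{eq:r1}, $u(t,x)$ differs from $t^{-d/2}e^{i|x|^2/4t}f(\tau,x/2t)$ by $O(\e t^{-d/4})$ in $L^2$. This gives the asymptotic formula with $\wha{u_+}=(2i)^{d/2}f_\I$. Finally, for almost every $|\xi|\le e^{-\tau/2}$,
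\[
 f_*(\xi)\le|f(\tau,\xi)|+\int_\tau^\I\norm E_\I\,d\sigma\lesssim a_\e(\tau)
\]
by \eqref{eq:int}. This is the bound for $\wha{u_+}$ near the origin.
\end{proof}

\begin{lemma}\label{lem:lyap}
Condition \textup{(A3)} is equivalent to the condition on $h$ in Remark \ref{rem:h}. If it holds, there exist $c>0$ and a Lipschitz function $\ell(Z)\sim|Z|$ such that $\ell(Z)'\le-c|Z|^p$ along the solutions to \eqref{eq:ODE}. If $\Re h$ has no zero and $I(h)>0$, there is such a function with $\ell(Z)'\ge c|Z|^p$ instead.
\end{lemma}

\begin{proof}
By \eqref{eq:polar}, a zero of $\Re h$ gives an invariant ray on which $r'=r^p\Im h$. If $\Re h$ has no zero, each turn multiplies $r$ by $e^{I(h)}$. So the condition on $h$ is necessary for (A3). For the other statements, let $\ell=re^{\lambda(\theta)}$ with a periodic $C^1$ function $\lambda$. Then $\ell'=\ell r^{p-1}(\Im h-\lambda'\Re h)$.

If $\Re h$ has no zero, take $\lambda'=(\Im h+c_0)/\Re h$ with $c_0=-I(h)/\int|\Re h|^{-1}d\theta$. This has mean zero, and $\Im h-\lambda'\Re h=-c_0$.

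If $\Re h$ has zeros and $\Im h<0$ at each of them, choose $M$ and $c_0>0$ with $\Im h-M(\Re h)^2\le-2c_0$. Since $1/|\Re h|$ is not integrable, there is a continuous periodic $\psi$ with $|\psi\Re h|\le c_0$ and $\int(M\Re h+\psi)d\theta=0$. Take $\lambda'=M\Re h+\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(i)} and Theorem \ref{thm:ms}]
Let $N\le\eta$ on $[0,\tau_1]$, and set $\mathcal Y=\ell(\zeta)+\frac c2\beta$. We have $\beta'=-\omega\beta+|\zeta|^p$. By \eqref{eq:r2}, almost everywhere,
\[
 \mathcal Y'\le-\tfrac c2|\zeta|^p-\tfrac c2\omega\beta+C\eta^{p-1}(\beta+|\zeta|^p).
\]
Fix $\eta$ so small that the last term is absorbed. Since $\beta\lesssim1$, we get $\mathcal Y'\le-c'\mathcal Y^p$ with $c'>0$. As $\mathcal Y(0)\lesssim\e$, this yields $|\zeta|\lesssim\mathcal Y\lesssim a_\e$. Lemma \ref{lem:close} completes the proof.
\end{proof}

\subsection{Necessity}
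We need the following comparison with \eqref{eq:ODE}.

\begin{lemma}\label{lem:cmp}
Suppose \textup{(A1)}. Let $\norm\varphi_\Sigma=1$, and let $Z$ solve \eqref{eq:ODE} on $[0,\sigma_0]$ with $Z(0)=(2i)^{-d/2}\wha\varphi(0)$. There exist $C_0,\eta_1>0$ such that the following holds. If $u_0=\e\varphi$, $\e\le\eta\le\eta_1$, and $N\le\eta$ on $[0,\tau_1]$, then
\[
 |\e^{-1}\zeta(\tau)-Z(\e^{p-1}\tau)|\le C_0\eta^{p-1}\qquad\text{for }\tau\le\min(\tau_1,\e^{1-p}\sigma_0).
\]
\end{lemma}

\begin{proof}
Let $\zeta_\e(\sigma)=\e^{-1}\zeta(\e^{1-p}\sigma)$. The local theory gives $\zeta_\e(0)=Z(0)+O(\e^{p-1})$. Since $\int_0^\tau\beta\lesssim\e+\int_0^\tau|\zeta|^p$, the estimate \eqref{eq:r2} implies
\[
 \Big|\zeta_\e(\sigma)-Z(0)+i\int_0^\sigma\widetilde F(\zeta_\e)\,d\sigma'\Big|\lesssim\eta^{p-1}\Big(1+\int_0^\sigma|\zeta_\e|^p\,d\sigma'\Big).
\]
As $\widetilde F$ is locally Lipschitz, the claim follows from Gronwall's inequality and a continuity argument.
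\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(ii)}]
Let $\norm\varphi_\Sigma=1$ and $A\ge1$, and suppose $\cN(\e\varphi)\le A\e$ along a sequence $\e\to0$. Constants may depend on $A$ and $\varphi$. We take $\eta=A\e$. Since $\norm{F(u)}_2\lesssim\e^{p-1}\Jbr t^{-1}\norm u_2$, Gronwall's inequality gives
\begin{equation}\label{eq:free}
 \norm{u(t)-\e U(t)\varphi}_2\lesssim\e^p|\log\e|\qquad(0\le t\le2\e^{-5}).
\end{equation}
Recall also that $U(t)\varphi-(2it)^{-d/2}e^{i|x|^2/4t}\wha\varphi(x/2t)\to0$ in $L^2$ as $t\to\I$.

\emph{Step 1: $g_0=0$.} As in \cite{ST,MM2}, we isolate the non-oscillating term on a dyadic time interval. Let $T=\e^{-5}$ and $\psi(y)=e^{-|y|^2}$. Test the equation with $\psi(x/T)$. Parseval's identity and $\norm{\wha u}_\I\lesssim\e$ give
\[
 \Big|\int_T^{2T}\!\!\int F(u)\psi(x/T)\,dxdt\Big|\lesssim\e .
\]
This integral equals $\e^pT^{d/2}\int_1^2\int F(v_\e)\psi\,dyd\sigma$, where $v_\e(\sigma,y)=\e^{-1}T^{d/2}u(T\sigma,Ty)$. The functions $v_\e$ are uniformly bounded. By \eqref{eq:free}, they differ from $(2i\sigma)^{-d/2}e^{iT|y|^2/4\sigma}\wha\varphi(y/2\sigma)$ by $o(1)$ in $L^2_y$. For $n\ne0$, the factor $e^{inT|y|^2/4\sigma}$ tends to zero weakly-$*$ in $L^\I$. Hence
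\[
 \int_1^2\!\!\int F(v_\e)\psi\,dyd\sigma\to g_0\int_1^2\!\!\int(2\sigma)^{-\frac{dp}2}|\wha\varphi(y/2\sigma)|^p\psi(y)\,dyd\sigma .
\]
Since $\e^{p-1}T^{d/2}\to\I$, we conclude $g_0=0$.

\emph{Step 2: $\gamma=0$ if $d=3$.} Suppose $\gamma\neq0$, and let $T=\e^{-10/3}$. Here $p=5/3$. For $t\le T$, \eqref{eq:free} gives $\norm V_2\lesssim\e t^{3/4}$. By \eqref{eq:Gam} and $s<5/3$,
\[
 \beta\lesssim\e+\e^{\frac73}T^{\frac7{12}}=\e+\e^{\frac7{18}}.
\]
So the right hand side of \eqref{eq:r2} is $O(\e^{19/18})$. On the other hand, $\e^{-1}W(\tau,\sqrt t\,\xi)\to(2i)^{-3/2}\wha\varphi(\xi)$ in $L^2_\xi$, uniformly for $T/2\le t\le T$. Choose a compact annulus away from the origin on which $\wha\varphi\not\equiv0$. On this annulus $\kappa(\sqrt t\,\xi)\sim1/t$. H\"older's inequality then gives
\[
 \int\kappa|V|^{\frac73}dz\gtrsim\e^{\frac73}T^{\frac12}=\e^{\frac23}.
\]
The argument of $\cI$ is constant, and $|\zeta|\lesssim\e$. Integrating \eqref{eq:r2} over $\log(T/2)\le\tau\le\log T$, we obtain $\e^{2/3}\lesssim\e$, which is a contradiction. Thus (A1) holds.

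\emph{Step 3: $\Im g_1\le0$.} By \eqref{eq:r3}, the function $\int_0^\I|E|\,d\tau$ is $O(\e^p)$ in $L^2$. By \eqref{eq:nfest} and \eqref{eq:free}, $\norm{f(0)}_2\gtrsim\e$. Hence $|f(0,\xi)|>\int_0^\I|E(\tau,\xi)|\,d\tau$ on a set of positive measure. If $\Im g_1>0$, then on this set
\[
 |f(\tau,\xi)|\ge c(\xi)+\Im g_1\int_0^\tau|f(\sigma,\xi)|^p\,d\sigma\qquad\text{with }c(\xi)>0 .
\]
This contradicts the boundedness of $f$.

\emph{Step 4: solutions to \eqref{eq:ODE} are bounded.} By Lemma \ref{lem:cmp}, the solution with $Z(0)=(2i)^{-d/2}\wha\varphi(0)$ satisfies $|Z(\sigma)|=\lim|\e^{-1}\zeta(\e^{1-p}\sigma)|\le A$ as long as it exists. Under the linear decay property, $\varphi$ is arbitrary. Every nonzero solution arises in this way, up to the scaling $Z\mapsto\lambda Z(\lambda^{p-1}\cdot)$ with $\lambda>0$. This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:ind}}

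By scaling $Z$ we may assume $\norm\varphi_\Sigma=1$. In case (a), let $\mathcal C=\C$ and take $\ell$ from Lemma \ref{lem:lyap}. In case (b), let $\ell(Z)=|Z|$ and let $\mathcal C$ be a narrow closed sector around the direction $\theta_*$. By \eqref{eq:polar}, the vector field of \eqref{eq:ODE} points strictly into $\mathcal C$ on the boundary rays. In $\mathcal C$ we have $\mp\ell(Z)'\ge c|Z|^p$, with the upper sign in (i) and the lower sign in (ii). Choose $\sigma_0>0$ such that $Z(\sigma_0)$ is in the interior of $\mathcal C$, and set $\tau_0=\e^{1-p}\sigma_0$.

Let $\e\le\eta$, where $\eta$ is small depending on $\varphi$, and suppose $N\le\eta$ on $[0,\tau_1]$. By Lemma \ref{lem:cmp}, $|\zeta|\sim\e$ on $[0,\min(\tau_0,\tau_1)]$. If $\tau_1\ge\tau_0$, then $\zeta(\tau_0)$ is in the interior of $\mathcal C$, and
\[
 \beta(\tau_0)\lesssim\e e^{-\omega\tau_0}+\e^p\lesssim\e^p .
\]
Hence $\beta(\tau_0)<M|\zeta(\tau_0)|^p$ for some $M\ge2/\omega$ independent of $\e$ and $\eta$. As long as $\beta\le M|\zeta|^p$, the estimate \eqref{eq:r2} gives
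\begin{equation}\label{eq:rel}
 |i\zeta'-\widetilde F(\zeta)|\lesssim(1+M)\eta^{p-1}|\zeta|^p.
\end{equation}
In particular, $|\zeta'|\lesssim|\zeta|^p$ for small $\eta$, and $\zeta$ does not vanish. At a first time when $\beta=M|\zeta|^p$, we would have
\[
 (\beta-M|\zeta|^p)'\le(1-\omega M+CM\eta^{p-1})|\zeta|^p<0,
\]
which is impossible. So \eqref{eq:rel} holds on $[\tau_0,\tau_1]$. For small $\eta$, it follows that $\zeta$ stays in $\mathcal C$ and
\[
 \mp\ell(\zeta)'\ge\tfrac c2|\zeta|^p\qquad\text{on }[\tau_0,\tau_1].
\]
We now fix $\eta$. In (i), the inequality gives $|\zeta|\lesssim a_\e$ on $[0,\tau_1]$, and Lemma \ref{lem:close} applies. In (ii), it forces $\zeta$ to become unbounded in finite time, so $N\le\eta$ cannot hold on $[0,\I)$. Therefore $\cN(\e\varphi)>\eta$ for all small $\e$.\qed

\section{Proof of Theorem \ref{thm:sr}}

Now $\mu>0$. If (A1) fails, then either $d=2$, or $d=3$ and $p>11/6$. In both cases
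\[
 \vartheta:=2(p-1)\mu-\tfrac12\big(s+\tfrac d2-2\big)=d(p-1)-1-\tfrac d2-\tfrac12\big(s-\tfrac d2\big)
\]
is positive if $s$ is close to $d/2$. We may decrease $s$ in the proof of the decay estimate, since $T_{\max}$ does not depend on $s$. If (A1) holds, then $\Gamma=0$ and we set $\vartheta=1$.

Let $\e=\norm{u_0}_\Sigma\le\delta\le\eta_0$, and suppose that $t^{d/2}\norm{u(t)}_\I\le\delta$ for $1\le t\le e^{\tau_1}$. We apply Proposition \ref{prop:nf} with $\eta=\delta e^{-\mu\tau}$. Since $\norm u_\I^{p-1}$ is integrable in time, $\norm u_2\lesssim\e$. Thus $\norm V_2\lesssim\eta e^{d\tau/4}$, and \eqref{eq:Gam} gives $e^{\mu\tau}\Gamma\lesssim\delta^pe^{-\vartheta\tau}$. By \eqref{eq:nfest} and \eqref{eq:b2}, for small $\delta$,
\begin{gather*}
 \fm\lesssim\eta^p+\eta^{p-1}[\Phi],\qquad\norm{S\cL V^\flat}_\I+[\cL V^\flat]\lesssim\eta^p+\fm+\Gamma,\\
 \norm W_\I+\norm{SW}_\I\lesssim\norm\Phi_\I+[\Phi]+\fm .
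\end{gather*}
Set $\mathcal X=e^{\mu\tau}(\norm\Phi_\I+[\Phi])$. By \eqref{eq:dil} and \eqref{eq:duh},
\[
 \mathcal X(\tau)\lesssim\e+\int_0^\tau\Big(\delta^{p-1}e^{-(p-1)\mu\sigma}(\delta+\mathcal X(\sigma))+\delta^pe^{-\vartheta\sigma}\Big)d\sigma .
\]
Gronwall's inequality gives $\mathcal X\lesssim\e+\delta^p$. In view of \eqref{eq:SW},
\[
 t^{\frac d2}\norm{u(t)}_\I+\norm{\wha u(t)}_\I\lesssim\e+\delta^p\qquad(1\le t\le e^{\tau_1}).
\]
Take $\delta=C_1\e$ with a large constant $C_1$. For small $\e$, a continuity argument proves the linear decay property. Finally, for the original $s$ we have $\norm{F(u)}_{H^s}\lesssim\Jbr t^{-d(p-1)/2}\norm u_{H^s}$, and $d(p-1)/2>1$. Hence $u$ is bounded in $H^s$, and $U(-t)u(t)$ converges in $H^s$.\qed

\end{document}
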